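\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A stretched two-dimensional magneto-optical trap as an intense source of slow atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that a long vapor-loaded two-dimensional magneto-optical trap, followed by a Zeeman slower, can exceed the highest flux reported for such traps. An exact similarity law, valid for any transverse force on independent atoms, shows that stretching a trap whose beam has mean velocity $\bar v$ multiplies its flux by at least $0.71\,(v_T/\bar v)^2$, where $v_T$ is the thermal velocity. Applied to published measurements, it gives at least $4.9\times10^{11}$ $^{87}$Rb atoms/s within the capture range of the slower. The best reported value is $8.8\times10^{10}$ atoms/s. In a rate model, the bound for a longer and more dilute trap tends to $1.3\times10^{12}$ atoms/s, with a coefficient within 17\% of the best possible. No experiment or simulation is reported.
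\end{abstract}

\maketitle

A continuous atom laser based on evaporation in a magnetic guide needs several hundred collisions per atom \cite{Mandonnet}, and therefore a large input flux. For this purpose, Roos \emph{et al.} \cite{Roos} built a vapor-loaded two-dimensional magneto-optical trap (2D-MOT). It emitted $10^{10}$ atoms/s at a mean velocity of 38~m/s, half of them below a recapture velocity of 35~m/s. With the same type of trap \cite{Dieckmann}, Schoser \emph{et al.} \cite{Schoser} reached $6\times10^{10}$ atoms/s at 50~m/s. The highest value we know of for a vapor-loaded trap is $8.8\times10^{10}$ atoms/s, recaptured from a 2D-MOT with additional axial beams \cite{Joellenbeck,Mahnke}. An oven followed by a collimator and a Zeeman slower has given $1.7\times10^{12}$ atoms/s at 45~m/s \cite{Slowe}.

The closest earlier work is Ref.~\cite{Schoser}. Its authors observed that flux and mean velocity both grow with the length of the trap, and noted that an infinitely long trap would emit thermal axial velocities. They expected collisions to saturate the flux, and regarded the useful length as limited by the recapture velocity. Zeeman slowers \cite{Phillips} have been placed after a transverse cooling stage \cite{Slowe} and in front of a 2D-MOT \cite{Lamporesi}.

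Here the slower is placed behind the 2D-MOT, which removes the limit on length. We prove that the flux then grows as the square of the length until the beam reaches thermal velocities, whatever the collision rate. The rate model of Ref.~\cite{Schoser} is consistent with this law, but the law is not drawn there, and it does not depend on that model. We also obtain lower bounds on the flux of the enlarged trap from two measured numbers, the flux and mean velocity of a short one.

The bounds exceed the record for vapor-loaded traps. They are predictions under stated hypotheses, they require more laser power, and they do not reach the oven record. Section~I gives the hypotheses and the limit set by collisions. Section~II describes the source, and Section~III contains the bounds, their proofs and their range of validity.

\section{Principle of operation}

Let $z$ be the axis of the trap and $v$ the axial velocity. In the vapor, $v$ has the distribution
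\begin{equation}
g(v)=g_0\,e^{-v^2/2v_T^2},\qquad g_0=\frac{1}{\sqrt{2\pi}\,v_T},
\end{equation}
with $v_T=\sqrt{k_BT/m}$. We use $v_T=170$~m/s, the value for $^{87}$Rb near room temperature. We make three hypotheses.

(H1) The velocity $v$ is constant and does not enter the transverse and internal dynamics. This describes laser beams and a magnetic field perpendicular to the axis, with axial recoil neglected.

(H2) Collisions with the vapor, of density $n$, remove atoms at a rate $\gamma=Kn$ that does not depend on $v$. The cooled atoms act neither on each other nor on the light.

(H3) Atoms enter with the distribution $g$, independently of their transverse and internal state.

Let $\sigma_v(z)$ be the density operator for the transverse and internal variables, per unit length and per unit axial velocity. In the steady state, for $v>0$,
\begin{equation}
v\,\partial_z\sigma_v=[\mathcal L(z)-\gamma(z)]\,\sigma_v+g(v)\,S(z),
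\label{kin}
\end{equation}
with $\sigma_v(0)=g(v)\sigma_{\rm in}$. The term $S$ describes the feed from the vapor. The linear operator $\mathcal L$ contains the light, the hyperfine structure, the magnetic field, momentum diffusion, gravity and absorption on the walls. Its form will not be needed. At the end $z_1$ of the exit tube, the flux per unit velocity is $\rho(v)=v\,{\rm Tr}\,\sigma_v(z_1)$. We write $\Phi=\int\rho\,dv$ for the total flux and $\bar v$ for its mean velocity.

To compare different pressures, we also use a rate model that generalizes those of Refs.~\cite{Dieckmann,Schoser}. An atom entering the light at a distance $s=vt$ from the exit of the cell has a time $t$ in which to be cooled. The flux is
\begin{equation}
d\Phi=n\,w(vt)\,C(t)\,e^{-\gamma t}\,\Theta(v)\,v\,g(v)\,dt\,dv .
\label{rate}
\end{equation}
Here $nC(t)$ is the rate per unit length of atoms that would be cooled within the time $t$ in the absence of collisions. The function $C$ is nondecreasing with limit $c$, and is otherwise arbitrary. It is fixed by the cross section of the trap, meaning its transverse light and field profiles. The axial profile $w(s)\in[0,1]$ has a single hump and vanishes beyond the trap length $l$. The transmission $\Theta(v)\in[0,1]$ is nondecreasing, since apertures and unlit gaps favor fast atoms.

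Collisions impose a ceiling on this model. Even if the density varies along the axis,
\begin{equation}
\rho(v)\le g(v)\int_0^l c\,n(s)\,e^{-\frac Kv\int_0^s n}\,ds\le\frac cK\,v\,g(v).
\end{equation}
The flux $\Phi_V$ of atoms slower than $V$ therefore obeys
\begin{equation}
\Phi_V\le\frac cK\,W(V),
\label{ceil}
\end{equation}
where
\[
W(V)=\int_0^V v\,g\,dv=g_0v_T^2\left(1-e^{-V^2/2v_T^2}\right).
\]
For uniform density this is implicit in Eq.~(4) of Ref.~\cite{Schoser}. It is the velocity-resolved form of the limit $\Phi_{\max}\propto v$ of Ref.~\cite{Roos}.

No length and no pressure profile can overcome (\ref{ceil}), but a larger $V$ can. Raising $V$ from 35~m/s to 374~m/s raises the ceiling by a factor 43. Fast atoms are both more numerous and less exposed to collisions. To use them, the trap must be long enough to cool them, and they must be slowed after they have left the vapor.

\section{Proposed setup}

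The source has two stages. The first is a measured \emph{reference} trap, stretched along its axis by a factor $M$. The transverse dimensions, intensities, detunings, field gradient and vapor density are unchanged, so the laser power is multiplied by $M$. The stretched exit tube can be cut back to its original length, which removes no atom. The beams must be perpendicular to the axis to well within $\Gamma/kV\simeq13$~mrad, where $\Gamma$ is the linewidth and $k$ the wave number.

The second stage is a Zeeman slower in high vacuum, with capture velocity $V=2.2\,v_T=374$~m/s. A deceleration of $5\times10^4$~m/s$^2$, less than half the maximum for rubidium, brings this velocity down to 35~m/s in 1.4~m. In an increasing-field slower \cite{Barrett}, the velocity that is resonant in zero field can be set above $V$. The slowing light then leaves the useful atoms in the 2D-MOT essentially undisturbed.

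We calculate the flux $\Phi_V$ that enters the slower within its capture range. An ideal slower delivers all of it below the recapture velocity. The efficiency of a real slower is discussed at the end of Section~III.

We consider two reference traps. That of Ref.~\cite{Roos} has an 80~mm cell and up to 0.45~W of light. That of Ref.~\cite{Schoser} has $l=92$~mm and four beams of 160~mW, and operates at $1.8\times10^{-6}$~mbar. Its fitted loss cross section, $1.8\times10^{-12}$~cm$^2$, corresponds to $\gamma\simeq2\times10^3$~s$^{-1}$, or $\gamma l\simeq180$~m/s.

\section{Theoretical results}

\textbf{Result 1 (stretched trap).} \emph{Under (H1)--(H3), the trap stretched by $M$ delivers}
\begin{equation}
\Phi_V=M^2\int_0^{V/M}\rho(v)\,e^{-(M^2-1)v^2/2v_T^2}\,dv,
\label{sim}
\end{equation}
\emph{where $\rho$ belongs to the reference trap. If $V\le2.2\,v_T$ and $M=2V/3\bar v$, then}
\begin{equation}
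\Phi_V\ge\frac4{27}\left(\frac V{\bar v}\right)^2\Phi .
\label{gain1}
\end{equation}

\emph{Proof.} The stretched trap obeys (\ref{kin}) with $\mathcal L(z/M)$, $\gamma(z/M)$ and $S(z/M)$. Substitution shows that its solution at velocity $Mv$ is
\begin{equation}
\sigma^{(M)}_{Mv}(z)=\frac{g(Mv)}{g(v)}\,\sigma_v(z/M).
\end{equation}
In words, an atom $M$ times faster has the same history in a trap $M$ times longer. Hence
\[
\rho^{(M)}(Mv)=M\,\frac{g(Mv)}{g(v)}\,\rho(v),
\]
and integration gives (\ref{sim}).

We next show that $e^{-by^2}\ge1-y$ on $[0,1]$ for $b=2.42$. The function $\varphi(y)=-\ln(1-y)-by^2$ starts from zero with positive slope. Its only interior minimum is at $y=(1+\sqrt{1-2/b})/2=0.7083$, where $\varphi=1.2320-1.2141>0$. So $\varphi\ge0$, as required.

Put $y=Mv/V$. Since $V^2/2v_T^2\le b$, the exponential in (\ref{sim}) is at least $1-y$ for $y\le1$. For $y>1$ the quantity $1-y$ is negative, so the integral may be extended to all $v$:
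\[
\Phi_V\ge M^2\left(1-\frac{M\bar v}V\right)\Phi .
\]
The choice $M=2V/3\bar v$ gives (\ref{gain1}). $\square$

Equation~(\ref{sim}) shows that the flux grows as $M^2$ while $M\bar v\ll v_T$ and the slower accepts the beam. One factor $M$ comes from the length over which atoms are collected. The other comes from the range of velocities that can be cooled. Collisions saturate each velocity class separately, but not their sum.

For $V=2.2\,v_T$ the gain is at least $0.717\,(v_T/\bar v)^2$. For a monokinetic reference beam with $\bar v\ll v_T$, the maximum of (\ref{sim}) over $M$ and $V$ is $(2/e)(v_T/\bar v)^2\Phi$, and $2/e=0.736$. The bound thus loses less than 3\% in that case.

Table~\ref{tab} gives the values. The trap of Ref.~\cite{Roos} gains a factor 14 in total flux, or 28 relative to its recapturable flux. The trap of Ref.~\cite{Schoser} gains a factor 8.2. The flux per watt of trap light also rises, by factors 2.1 and 1.6. With $V=320$~m/s, the capture velocity of the one-meter slower of Ref.~\cite{Slowe}, the two bounds are $1.0\times10^{11}$ and $3.6\times10^{11}$ atoms/s.

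\begin{table}[b]
\caption{\label{tab}Measured fluxes, and lower bounds on $\Phi_V$ for $V=374$~m/s. Length and power refer to the 2D-MOT alone, with no added recycling of light.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Trap & Length (m) & Power (W) & Atoms/s\\ \hline
Ref.~\cite{Roos}, measured & 0.08 & 0.45 & $1\times10^{10}$\\
\ stretched, $M=6.56$ & 0.53 & 3.0 & $\ge1.4\times10^{11}$\\
Ref.~\cite{Schoser}, measured & 0.092 & 0.64 & $6\times10^{10}$\\
\ stretched, $M=4.99$ & 0.46 & 3.2 & $\ge4.9\times10^{11}$\\
\ long and dilute & 0.92 & 19 & $\ge6.7\times10^{11}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Stretching leaves unchanged the fraction of atoms lost while they are being cooled. This loss is reduced by lowering the pressure and lengthening the trap further. The gain can still be bounded without knowing $C$, $w$ or $\Theta$. Let
\[
v_m=\frac1{W(V)}\int_0^Vv^2g\,dv
\]
be the mean velocity of the thermal flux below $V$.

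\textbf{Result 2 (long dilute trap).} \emph{Let the reference trap obey (\ref{rate}), with $\bar v\le v_T/3$ and $\gamma l\ge\bar v$. Let a second trap have the same $C$ and $K$, with $w=\Theta=1$ over a length $l'$. Choose its density so that its loss rate $\gamma'$ satisfies}
\begin{equation}
\gamma'l\le\bar v/2,\qquad\gamma'l'\ge1.2\,v_m .
\label{cond}
\end{equation}
\emph{Then it delivers}
\begin{equation}
\Phi'_V\ge\frac{64e}{81}\,\frac{W(V)}{g_0\bar v^2}
\left[e^{-\gamma'l/2\bar v}-\frac{v_m}{e\,\gamma'l'}\right]\Phi .
\label{gain2}
\end{equation}

\emph{Proof.} Put $v_0=3\bar v/2$ and define
\begin{align*}
D&=\int(v_0-v)\,d\Phi=\tfrac12\bar v\,\Phi,\\
a(x)&=W(V)\left[e^{-\gamma'l/x}-\frac{v_m}{e\gamma'l'}\right],\\
\lambda&=\frac{16e\,a(2\bar v)}{3g_0v_0^3}.
\end{align*}
By (\ref{cond}), $\lambda>0$. The claim is $\Phi'_V\ge\lambda D$.

With $v_0$ and $\lambda$ held fixed, both sides are linear in $C$. A nondecreasing $C$ is a positive superposition of unit steps. It therefore suffices to treat $C(t)=1$ for $t\ge\tau$ and $C(t)=0$ otherwise, for every $\tau$. We write $x=l/\tau$, and $f_+=\max(f,0)$.

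\emph{(i) An auxiliary integral.} Define
\[
F(u)=\int_0^u(v_0-v)\,v\,g\,dv,\qquad B(x)=\int_0^xF_+(u)\,\frac{du}u .
\]
Choose $\alpha$ so that $1-\alpha v_0^2=e^{-v_0^2/2v_T^2}$; then $0<\alpha\le1/2v_T^2$. By convexity in $v^2$, the ratio $g/g_0$ lies below $1-\alpha v^2$ for $v<v_0$ and above it for $v>v_0$. Hence
\begin{equation}
\frac{F(u)}{g_0}\le\frac{v_0u^2}2-\frac{u^3}3-\alpha\left(\frac{v_0u^4}4-\frac{u^5}5\right).
\label{F}
\end{equation}
At $u_1=25v_0/16$ the right side equals $v_0u_1^2(3\alpha u_1^2-1)/48$. This is negative, because $v_0\le v_T/2$ gives $\alpha u_1^2<0.31$. Since $F$ increases up to $v_0$ and then decreases, it is positive exactly on an interval $(0,u_0)$ with $u_0<u_1$.

For $x\le u_0$, integrating (\ref{F}) gives
\begin{align*}
\frac{B(x)}{g_0}&\le\frac{v_0x^2}4-\frac{x^3}9-\alpha x^4\left(\frac{v_0}{16}-\frac x{25}\right)\\
&\le\frac{v_0x^2}4-\frac{x^3}9 .
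\end{align*}
The last expression is at most $3v_0^3/16$, and also at most $9v_0^2x/64$. As $B$ is constant beyond $u_0$, we have for all $x$
\begin{equation}
B(x)\le\frac3{16}\,g_0v_0^3\,\min\left(1,\frac x{2\bar v}\right).
\label{B}
\end{equation}

\emph{(ii) The reference trap.} The profile $w$ is an average of the indicator functions of its level sets. Each nonempty level set is an interval $(s_1,s_2)$ with $s_2\le l$. For one such interval and fixed $t$, the function $\tilde\Theta(v)=\Theta(v)\,\mathbf 1_{v>s_1/t}$ is nondecreasing, so
\[
(v_0-v)\,\tilde\Theta(v)\le(v_0-v)\,\tilde\Theta(v_0).
\]
The velocity integral over $v<s_2/t$ is thus at most $F_+(s_2/t)$. This remains true if the detector misses all atoms above some speed larger than $u_1$. Using $n=\gamma/K$,
\[
KD\le\sup_{s_2\le l}\int_\tau^\infty\gamma e^{-\gamma t}F_+(s_2/t)\,dt .
\]
We bound this in two ways, first with $\gamma te^{-\gamma t}\le1/e$ and then with $F(u)\le g_0v_0u^2/2$:
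\begin{align}
KD&\le B(x)/e,\label{D1}\\
KD&\le\tfrac12\,g_0v_0x^2e^{-\gamma l/x}.\label{D2}
\end{align}

\emph{(iii) The second trap.} Integrating (\ref{rate}) gives $K\Phi'_V=A(x)$, where
\[
A(x)=\int_0^Vv\,g\left[e^{-\gamma'l/x}-e^{-\gamma'l'/v}\right]_+dv .
\]
Since $e^{-\gamma'l'/v}\le v/(e\gamma'l')$, we have $A(x)\ge a(x)$. Moreover, for $x\le x_1$,
\begin{equation}
A(x)\ge\left(\frac x{x_1}\right)^2e^{\gamma'l(1/x_1-1/x)}A(x_1).
\label{A}
\end{equation}
To see this, factor out $e^{-\gamma'l/x}$, restrict the integral to $v\le Vx/x_1$, and substitute $v=v'x/x_1$. Then $g(v)\ge g(v')$. The exponent in $[1-e^{-(\gamma'l'/v-\gamma'l/x)}]_+$ is its value at $(v',x_1)$ multiplied by $x_1/x\ge1$, which cannot decrease the bracket.

\emph{(iv) Comparison.} Take $x_1=2\bar v/3=4v_0/9$. There are three ranges of $x$.

For $x\ge2\bar v$, we have $A(x)\ge a(2\bar v)\ge\lambda B(x)/e$ by (\ref{B}), and (\ref{D1}) gives the claim.

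For $x_1\le x\le2\bar v$, put $\beta=\gamma'l/\bar v\le1/2$. By (\ref{cond}),
\[
\frac{3a(x_1)-a(2\bar v)}{W(V)}\ge3e^{-3\beta/2}-e^{-\beta/2}-\frac2{1.2\,e}.
\]
The right side decreases with $\beta$ on $[0,1/2]$ and equals $0.638-0.613>0$ at $\beta=1/2$. Thus $a(x)\ge a(2\bar v)\,x/2\bar v$ at both ends of the range. The function $a$ is concave for $x\ge\gamma'l/2$, so this inequality holds throughout. Again $A(x)\ge\lambda B(x)/e$.

For $x\le x_1$, we use (\ref{A}) with $A(x_1)\ge a(2\bar v)/3$. Since $\gamma'\le\gamma$ and $\gamma l/x_1\ge3/2$, the exponent in (\ref{A}) is at least $3/2-\gamma l/x$. Therefore
\[
A(x)\ge\lambda\,\frac{81\sqrt e}{256}\,g_0v_0x^2e^{-\gamma l/x}.
\]
As $81\sqrt e/256=0.52>1/2$, the claim follows from (\ref{D2}). $\square$

The bracket in (\ref{gain2}) tends to one when $\gamma'\to0$ and $\gamma'l'\to\infty$. The remaining coefficient, $64e/81\simeq2.148$, is nearly optimal. Consider a reference trap with $w=\Theta=1$, a single cooling time $\tau=1/2\gamma$, and $x=l/\tau\ll v_T$. Equation~(\ref{rate}) gives
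\[
\Phi=\frac cK\,\frac{g_0x^2E_2}4,\qquad\bar v=\frac{2xE_3}{3E_2},
\]
where $E_2=0.3266$ and $E_3=0.2216$ are the exponential integrals $E_j(1/2)$. Then $\gamma l=1.1\,\bar v$, so the hypotheses hold, and $\Phi=0.399\,(c/K)g_0\bar v^2$. By (\ref{ceil}), no length or pressure profile gives this cross section a flux above $2.51\,W(V)\Phi/g_0\bar v^2$. The coefficient in (\ref{gain2}) therefore cannot be raised by more than 17\%.

The trap of Ref.~\cite{Schoser} satisfies the conditions on $\bar v$ and $\gamma l$. Its time-of-flight measurement extends to 130~m/s, above $u_1=117$~m/s. For $V=374$~m/s we find $W/g_0=2.633\times10^4$~m$^2$/s$^2$ and $v_m=191$~m/s, so the factor in front of the bracket is 22.6.

Take $l'=10\,l$ and $\gamma'l=25$~m/s, which is about one seventh of the original pressure. The bracket is $0.779-0.281=0.498$, and $\Phi'_V\ge6.7\times10^{11}$ atoms/s. For longer traps the bound tends to $1.35\times10^{12}$ atoms/s. The 19~W in Table~\ref{tab} reproduces the peak intensity of the reference beams, of axial waist 25~mm, over the whole length. Recycling the light with prisms \cite{Castagna} could lower this power, but no bound above relies on it.

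Three effects lie outside the hypotheses. The following figures are estimates and are not part of the proofs.

First, the loss rate grows slowly with speed. In the impulse approximation it is proportional to the average of $v_{\rm rel}^{\,p}$, with $p=1/3$ for the resonant dipole interaction and $p=2/3$ for the van der Waals interaction. Between rest and $V$, Jensen's inequality limits the increase to
\[
\left(\frac{V^2+3v_T^2}{2v_T^2}\right)^{p/2}\frac{\Gamma(3/2)}{\Gamma\big((3+p)/2\big)},
\]
where $\Gamma(\cdot)$ is Euler's function. This is below 1.24 and 1.5 in the two cases. Lowering the pressure by this factor compensates the extra loss and divides the flux by the same factor.

Second, the cooled atoms collide with each other. Ref.~\cite{Schoser} reports a line 2~mm thick. In the stretched trap, this corresponds to about $2\times10^9$ atoms/cm$^3$, or 5\% of the vapor density. In the long dilute trap it is about half the vapor density. Result~2 may then be optimistic by a factor of order 1.5, and its limiting value would require a thicker line. Result~1 is the more reliable prediction.

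Third, a real slower loses atoms. Stretching preserves the transverse velocities, which are of order 1~m/s in Ref.~\cite{Schoser}. The slower of Ref.~\cite{Slowe} received a similar transverse spread. Of $5.3\times10^{12}$ capturable atoms per second, it delivered 60\% at 116~m/s and 32\% at 45~m/s. With an efficiency of 32\% and the factor 1.24 above, the stretched trap of Ref.~\cite{Schoser} would give about $1.3\times10^{11}$ slow atoms per second, still above the record for vapor-loaded traps.

In summary, the flux of a 2D-MOT grows as the square of its length as long as the faster atoms can be slowed afterwards. Under (H1)--(H3), the measured flux and mean velocity of an existing trap guarantee $4.9\times10^{11}$ atoms/s within the capture range of a slower, from a 46~cm trap with 3.2~W of light. This is about fifty times the flux of Ref.~\cite{Roos} and more than five times the highest value reported for a vapor-loaded trap. The prediction remains to be tested. A first test needs no slower: Eq.~(\ref{sim}) can be checked by time of flight on two traps of different lengths.

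\begin{thebibliography}{99}
\bibitem{Mandonnet} E. Mandonnet, A. Minguzzi, R. Dum, I. Carusotto, Y. Castin and J. Dalibard, Eur. Phys. J. D \textbf{10}, 9 (2000).
\bibitem{Roos} C. F. Roos, P. Cren, J. Dalibard and D. Gu\'ery-Odelin, arXiv:cond-mat/0212060 (2002).
\bibitem{Dieckmann} K. Dieckmann, R. J. C. Spreeuw, M. Weidem\"uller and J. T. M. Walraven, Phys. Rev. A \textbf{58}, 3891 (1998).
\bibitem{Schoser} J. Schoser, A. Bat\"ar, R. L\"ow, V. Schweikhard, A. Grabowski, Yu. B. Ovchinnikov and T. Pfau, Phys. Rev. A \textbf{66}, 023410 (2002); arXiv:physics/0201034.
\bibitem{Joellenbeck} S. J\"ollenbeck \emph{et al.}, arXiv:1012.4321 (2010).
\bibitem{Mahnke} J. Mahnke, I. Kruse, A. H\"uper, S. J\"ollenbeck, W. Ertmer, J. Arlt and C. Klempt, arXiv:1506.06565 (2015).
\bibitem{Slowe} C. Slowe, L. Vernac and L. V. Hau, Rev. Sci. Instrum. \textbf{76}, 103101 (2005); arXiv:physics/0407040.
\bibitem{Phillips} W. D. Phillips and H. Metcalf, Phys. Rev. Lett. \textbf{48}, 596 (1982).
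\bibitem{Lamporesi} G. Lamporesi, S. Donadello, S. Serafini and G. Ferrari, Rev. Sci. Instrum. \textbf{84}, 063102 (2013).
\bibitem{Barrett} T. E. Barrett, S. W. Dapore-Schwartz, M. D. Ray and G. P. Lafyatis, Phys. Rev. Lett. \textbf{67}, 3483 (1991).
\bibitem{Castagna} N. Castagna, J. Gu\'ena, M. D. Plimmer and P. Thomann, Eur. Phys. J. Appl. Phys. \textbf{34}, 21 (2006).
\end{thebibliography}

\end{document}
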